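\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thms}{THEOREM}
\newtheorem{lems}{LEMMA}
\newtheorem{coros}{COROLLARY}
\newcommand{\proof}{\noindent{\bf PROOF}\quad}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A finitely presented left Noetherian algebra\\ with unsolvable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented left Noetherian algebra over $\QQ$ with
unsolvable word problem. It comes from a finitely presented left Noetherian
domain in which membership in one fixed principal left ideal is undecidable.
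Thus the degree bounds known for polynomial rings and Weyl algebras have no
recursive analog for general left Noetherian algebras.
\end{abstract}

\section*{Introduction}

Let $T$ be an associative algebra over $\QQ$ given by finitely many generators
and relations $r_1,\ldots,r_s$, and suppose that $T$ is left Noetherian. Can one
decide whether an element of $T$ is zero, or whether it lies in a given left
ideal?

For the classical Noetherian algebras one can. Hermann \cite{Herm} gave degree
bounds for polynomial rings. Chistov and Grigoriev \cite{CG} proved a
double-exponential bound for Janet bases over the Weyl algebra, and
Aschenbrenner and Leykin \cite{AL} proved one for quadric algebras of solvable
type. There are algorithms for group rings of polycyclic groups \cite{BCM} and
degree bounds for strongly Noetherian graded algebras \cite{Pi}. For commutative
rings the chain condition by itself is enough: by Baur \cite{Baur}, a
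recursively presented commutative Noetherian ring has solvable word problem.
Many finitely presented algebras with unsolvable word problem are known, see
\cite{Bo}, \cite{KS} for this circle of questions. To our knowledge none of them
is left Noetherian. Our results are as follows.

\begin{thms}\label{t1}
There are a finitely presented $\QQ$-algebra $T$ and an element $f\in T$ such
that $T$ is a left Noetherian domain with solvable word problem, but no
algorithm decides whether an element of $T$ belongs to $Tf$.
\end{thms}

\begin{thms}\label{t2}
There is a finitely presented left Noetherian $\QQ$-algebra with unsolvable word
problem.
\end{thms}

The ideal in Theorem~\ref{t1} is fixed. So no finite set of data, however it is
found, can do for $Tf$ what a Janet basis does for an ideal of the Weyl algebra.
Likewise, no recursive function of $\deg g$ bounds the degrees needed in the
representations $g=hf+\sum p_jr_{i_j}q_j$ in the free algebra, since such a bound
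would reduce membership to linear algebra; compare Corollary~1 of \cite{CG}. We
obtain the chain condition on one side only. For algebras which are both left
and right Noetherian the question is not settled here.

\medskip
The proof goes as follows. We construct a skew field $K_0$ and an endomorphism
$\sigma$ of the polynomial ring $K_0[x]$ which sends $x$ to a Schr\"odinger
operator $\partial^2-u$ with generic potential. Certain linear polynomials
$x-d_v$ are indexed by the vertices $v$ of a recursive binary tree. We adjoin
solutions of Riccati equations so that $\sigma(x-d_v)$ splits into two factors,
one for each successor of $v$. All other irreducible polynomials, up to
similarity, remain irreducible. This is proved in Sections~\ref{s2} and~\ref{s5}.

Next we pass to the direct limit along $\sigma$ and invert the factors which leave
the tree. Over the resulting ring $A$, the finitely generated submodules of
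$A/A(x-d_\emptyset)$ are described by final segments of the set of infinite paths
of the tree. We choose a tree whose paths are well ordered, and then $A$ is left
Noetherian. Its greatest path is not recursive, and this gives undecidability,
see Section~\ref{s6}. Left Noetherian domains with infinite chains of right
divisors go back to Jategaonkar \cite{Jat}.

The main difficulty is to obtain finitely many relations. The embedding theorems
of Higman \cite{Hig} and Belyaev \cite{Bel} do not preserve chain conditions.
Instead we build $K_0$ so that it contains a solution of a finite system of
commutator equations which encodes the addition and multiplication tables of
$\sigma(K_0)$, see Sections~\ref{s3} and~\ref{s4}. The system is equivariant under
$\ZZ^2$. Together with $\sigma$ this gives an action of $\ZZ^3$, and
$T=A\rtimes\ZZ^3$.

Several devices are borrowed. Infinitely many commutation relations are derived
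from finitely many as in Baumslag \cite{Bau}. A Diophantine condition is encoded
by a linear equation as in \cite{DL}. The tree comes from Dekker's deficiency
sets \cite{Dek}. Derivations into bimodules were used for free constructions of
skew fields by Schofield \cite{Sch}. The Appendix contains a version of the
specialization lemma of Amitsur and Cohn \cite{Co}.

\section{Three kinds of extensions of a skew field}\label{s1}

Let $k$ be the algebraic closure of $\QQ$. All skew fields are $k$-algebras, and
their embeddings and derivations are $k$-linear.

Let $D$ be a skew field and $Y$ a set of letters, with a skew subfield
$C_y\subset D$ for each $y\in Y$. Denote by $D\langle Y\rangle$ the ring generated
by $D$ and $Y$ with the relations $yc=cy$, $c\in C_y$. It is the tensor ring of the
bimodule $\bigoplus_y D\otimes_{C_y}D$, hence a free ideal ring. Universally
inverting all its full matrices (square matrices which do not factor through a
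smaller size) gives a skew field $E$. We call $E$ the {\it free extension} of $D$
by $Y$. A letter with $C_y=k$ is called {\it ordinary}. We use the following
standard facts, see \cite{Co}, Chapters~4--6, and \cite{Sch}.
\begin{itemize}
\item[(F1)] A derivation of $D\langle Y\rangle$ into an $E$-bimodule extends
uniquely to $E$.
\item[(F2)] Enlarging $D$ and $Y$ while keeping the $C_y$ gives an embedding of
free extensions.
\item[(F3)] If a rational expression is defined under some homomorphism of
$D\langle Y\rangle$ into a skew field, then it is defined in $E$.
\end{itemize}

We need three kinds of extensions. The first is the free extension by ordinary
letters. The second is the {\it Ore extension} $D(m;\delta)$ for a derivation
$\delta$, i.e., the skew field of fractions of the ring $D[m]$ with
$mg-gm=\delta(g)$. For the third, let $D_u=D(u_0,u_1,\ldots)$ with central
variables $u_j$, and write $u=u_0$. Given $d_1,\ldots,d_p\in D$, denote by
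$D\{d_1,\ldots,d_p\}$ the free extension of $D_u$ by letters $b_1,\ldots,b_p$,
where $C_{b_i}$ is the centralizer of $d_i$ in $D$.

\begin{lems}\label{l1}
{\rm(a)} An embedding $D\subset \widetilde D$ extends to an embedding
$D\{d_1,\ldots,d_p\}\subset \widetilde D\{d_1,\ldots,d_p\}$ which preserves all
$u_j$ and $b_i$.

{\rm(b)} A skew field obtained from $k$ by finitely many extensions of the three
kinds, with computable derivations $\delta$, is computable, uniformly in the data.
\end{lems}
Here ``computable'' includes deciding equality. The proof is in the Appendix.

\section{Differential modules under extensions}\label{s2}

Let $D$ be a skew field with a derivation $g\mapsto g'$. In this section a
{\it module} is a finite-dimensional left $D$-space with an additive operator
$\partial$ such that $\partial(g\xi)=g'\xi+g\,\partial\xi$. ``Factor'' means
composition factor. Put $P(a)=D[\partial]/D[\partial](\partial-a)$. A {\it twist}
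of a module is obtained by replacing $\partial$ with $\partial+\lambda$,
$\lambda\in k$. For a differential extension $E\supset D$ put $M_E=E\otimes_DM$.

Let $S_1,\ldots,S_p$ be pairwise nonisomorphic simple modules. We say that $M$ is
{\it ordered} by this list if each $S_i$ occurs exactly once as a factor of $M$,
and every submodule with the factor $S_i$, $i<p$, also has the factor $S_{i+1}$.

\begin{lems}\label{l2}
Let $E=D(m;\delta)$, where $\delta$ commutes with ${}'$, and let $m'=0$. Under
$M\mapsto M_E$ simple modules remain simple, nonisomorphic simple modules remain
nonisomorphic, and ordered modules remain ordered.
\end{lems}
\proof The elements of degree $\le0$ in $m$ form a discrete valuation ring $O$ with
residue skew field $D$. A $\partial$-stable $O$-lattice reduces modulo $m^{-1}$ to a
module over $D$. For a submodule $W\subset M_E$, the lattice $W\cap(O\otimes M)$
reduces to a submodule $\overline W\subset M$ of the same dimension. Hence simple
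modules remain simple.

Let $S$ be simple. After multiplication by a power of $m$, a stable lattice in
$S_E$ lies in $O\otimes S$ and has nonzero image in $S$. By Nakayama's lemma it
then equals $O\otimes S$. Multiplication by $m$ commutes with $\partial$, and
conjugation by $m$ is trivial on the residue skew field. So every stable lattice
in $S_E$ reduces to $S$, which gives the second assertion. Intersecting a lattice
with a composition series, we see also that $W$ and $\overline W_E$ have the same
factors. This gives the third assertion. The lemma is proved.

\medskip
Now let the derivation of $D$ be zero, and extend it to $D_u$ by $u_j'=u_{j+1}$. Let
$H$ be a finite-dimensional $D$-space with commuting $D$-linear operators $x$ and
$\theta$. Define the module $J(H)=D_u\otimes_D(H\oplus H)$ by
\[
\partial(h_0,h_1)=(\theta h_0+xh_1+uh_1,\;h_0+\theta h_1),\qquad h_0,h_1\in H.
\]
If only $x$ is given, we put $\theta=0$. Then
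$J(H)=D_u[\partial]\otimes_{D[x]}H$, where $x\mapsto\partial^2-u$.

\begin{lems}\label{l3}
The submodules of $J(H)$ are the $J(H_0)$ with $H_0\subset H$ stable under $x$ and
$\theta$. Consequently $J(H)\simeq J(\widetilde H)$ implies $H\simeq\widetilde H$.
\end{lems}
\proof Take the reduced echelon basis of a submodule $W$. The condition
$\partial W\subset W$ expresses the derivatives of its coordinates as polynomials
over $D$ in $u$ and these coordinates. Suppose that the coordinates involve the
$u_j$, and let $j$ be the largest index occurring. Then some derivative involves
$u_{j+1}$, which is impossible. So $W=D_u\otimes W^0$, and $W^0\subset H\oplus H$ is
stable under both operators
\[
(h_0,h_1)\mapsto(h_1,0),\qquad (h_0,h_1)\mapsto(\theta h_0+xh_1,\;h_0+\theta h_1).
\]
Their commutator is $(h_0,h_1)\mapsto(h_0,-h_1)$. Hence $W^0=H_0\oplus H_1$. The two
operators now show that $H_0=H_1$ and that this space is stable under $x$ and
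$\theta$. For the last assertion apply this to the graph of an isomorphism. The
lemma is proved.

\medskip
Let again the derivation of $D$ be arbitrary. Let $N$ be a module with a basis
$n_0,n_1$ and $\partial n_i=a_{i0}n_0+a_{i1}n_1$. Let $C\subset D$ be a skew subfield
of constants commuting with all $a_{ij}$. It acts on $N$ from the right by
$(gn_i)c=gcn_i$. For a finite-dimensional left $C$-space $V$ with a linear operator
$\theta$ we get a module $N\otimes_CV$, with the operator
$\partial\otimes1+1\otimes\theta$.

We call $E\supset D$ a {\it Riccati extension} for $(N,C)$ if $E$ is generated as a
skew field by $D$ and an element $b$ commuting with $C$ such that
\[
b'=a_{10}+a_{11}b-ba_{00}-ba_{01}b,
\]
and there is a derivation $\nabla:E\to E\otimes_CE$ with $\nabla D=0$ and
$\nabla b=1\otimes1$. By (F1) such a $\nabla$ exists at each step when the letters of
a free extension are adjoined one at a time. Put $a=a_{00}+a_{01}b$ and
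$\alpha=a_{11}-ba_{01}$. The map $n_0\mapsto1$, $n_1\mapsto b$ gives an exact
sequence
\begin{equation}\label{e1}
0\to P(\alpha)\to N_E\to P(a)\to0 .
\end{equation}

\begin{lems}\label{l4}
Let $E$ be a Riccati extension for $(N,C)$ and $M$ a module over $D$.

{\rm(a)} For every submodule $W\subset M_E$ there are submodules
$W_0\subset W_1\subset M$ such that $(W_0)_E\subset W\subset(W_1)_E$ and $W_1/W_0$ is
a subquotient of some $N\otimes_CV$.

{\rm(b)} Suppose that every nonzero submodule of every $N\otimes_CV$ contains
$N\otimes v$ for some $v\ne0$. Then $M\mapsto M_E$ is fully faithful and
{\rm(\ref{e1})} does not split. Neither $P(a)$ nor $P(\alpha)$ is isomorphic to a
module extended from $D$, and $P(a)$ is not isomorphic to a twist of $P(\alpha)$.
\end{lems}
\proof For a module $X$ over $E$ consider
\[
\iota:E\otimes_CX\to E\otimes_DX,\qquad g\otimes v\mapsto g\otimes bv-gb\otimes v .
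\]
We have $\iota((\nabla g)v)=1\otimes gv-g\otimes v$ for all $g\in E$. Indeed, it is
enough to take $X=E$, $v=1$, and then both sides are derivations which agree on $D$
and $b$. So $\iota$ maps onto the kernel of the multiplication $E\otimes_DX\to X$. It
is injective, since for $X=E$ it has the left inverse $g\otimes h\mapsto g\nabla h$.
Further, $\nabla(b')=\alpha\otimes1-1\otimes a$, whence
\[
\partial\,\iota(1\otimes v)=\iota\bigl(\alpha\otimes v+1\otimes(\partial-a)v\bigr).
\]
Thus the kernel is identified with $P(\alpha)\otimes_CX$, where $X$ carries the
$C$-linear operator $\theta=\partial-a$.

Let $W$ be a finite-dimensional $\partial$-stable $E$-subspace of this kernel, and
$V\subset X$ the least $C$-subspace with $W\subset E\otimes_CV$. Then $V$ is
finite-dimensional and $(1\otimes\theta)W\subset E\otimes_CV$, so
$\theta V\subset V$. The equation for $b'$ shows that
\begin{equation}\label{e2}
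N\otimes_CV\to DV+DbV\subset X,\qquad n_0\otimes v\mapsto v,\quad n_1\otimes v\mapsto bv,
\end{equation}
is a surjective homomorphism of modules over $D$.

(a) Let $W_0=W\cap M$, and let $W_1$ be the least subspace with $W\subset(W_1)_E$. Both
are submodules. Passing to $W_1/W_0$, we may assume $W_0=0$ and $W_1=M$. Then $M$
embeds into $X=M_E/W$, and $W\subset E\otimes_DM\subset E\otimes_DX$ lies in the
kernel considered above. Hence
$W\subset\iota(E\otimes_CV)\subset E\otimes_D(DV+DbV)$. By minimality
$M\subset DV+DbV$, and (\ref{e2}) gives (a).

(b) We claim that every finite-dimensional $\partial$-stable $D$-subspace $M_1$ of
$X=M_E$ lies in $M$. We may assume $M_1\supset M$. Extend $\nabla$ to
$\nabla\otimes1:X\to E\otimes_CX$. The map $g\otimes\xi\mapsto g\nabla\xi$ is a left
inverse of $\iota$ and vanishes on $E\otimes_DM$. So the kernel of
$E\otimes_DM_1\to X$ is identified with the left $E$-span $E\,\nabla M_1$, and
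\begin{equation}\label{e3}
\dim_E E\,\nabla M_1=\dim_D M_1/M .
\end{equation}
Let $V$ be the space associated above with this kernel, and $r=\dim_CV$.

We have $(\nabla\otimes1)\nabla=(1\otimes\nabla)\nabla$, because on $E$ the difference
is a derivation vanishing on $D$ and $b$. Applied to $M_1$, this identity and the
minimality of $V$ give $\nabla V\subset E\otimes_CV$. Put $M_2=M+DV+DbV$. Since
$\nabla(bv)=1\otimes v+b\nabla v$, we get $E\,\nabla M_2=E\otimes_CV$. By (\ref{e3})
for $M_2$, we have $\dim M_2/M=r$. Hence the surjection $N\otimes_CV\to M_2/M$ has a
kernel of dimension $r$. If $r>0$, the hypothesis gives $v\ne0$ with $v,bv\in M$. Then
$b\in D$, contrary to $\nabla b\ne0$. So $r=0$ and $M_1=M$, as claimed.

The claim implies full faithfulness. The module $P(a)$ contains a copy of $N$, so it
does not embed into any $M_E$: this copy would lie in $M$ and span a plane over $E$.
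In particular $P(a)$ does not embed into a twist of $N_E$. This proves the assertions
on splitting and on $P(a)$. Finally, if $P(\alpha)\simeq M_E$, then the image of $M$ in
$N_E$ lies in $N\cap P(\alpha)=0$, which is absurd. The lemma is proved.

\begin{coros}\label{c1}
Let $E$ be a Riccati extension for $(P(0)\oplus P(c),k)$, so that $b'=cb$. Call the
twists of $P(0)$ and $P(c)$ exceptional. Simple modules remain simple over $E$. Two
nonisomorphic simple modules can become isomorphic only if both are exceptional. A
module ordered by nonexceptional modules remains ordered.
\end{coros}
\proof As $k$ is algebraically closed, all factors of $W_1/W_0$ in Lemma~\ref{l4}(a)
are exceptional, and hence one-dimensional. If $S$ is simple and $W$ is a proper
nonzero submodule of $S_E$, then $W_1/W_0=S$, which is impossible. If $W$ is the graph
of an isomorphism $S_E\to\widetilde S_E$ with $S\not\simeq\widetilde S$, then
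$W_1/W_0=S\oplus\widetilde S$. In general $W$ and $(W_0)_E$ have the same
nonexceptional factors. The corollary is proved.

\section{A finite system of commutator equations}\label{s3}

Put $\Gamma=\ZZ^2$ and $z^\gamma=z^{\gamma_1}(1+z)^{\gamma_2}$ for $\gamma\in\Gamma$. Fix
$q\ge8$ and a function $F$ on $\Gamma^q$ such that $F(c_1,\ldots,c_q)$ is an integer
polynomial in the coordinates of the differences $c_i-c_1$. For a function $\eps$ of
two arguments from $\Gamma$, with values in a ring, put
\[
G_\eps(c)=\eps(c_1,c_2)\,\eps(c_3,c_4)+\eps(c_5,c_6)-\eps(c_7,c_8).
\]

We shall define a finite system $\cS(F)$ of equations for elements of a $\QQ$-algebra
on which $\Gamma$ acts by automorphisms. The first unknowns are
$m_1,\ldots,m_q,t_1,t_2$. Write $m_{i,\gamma}=\gamma(m_i)$ and impose
\begin{equation}\label{e4}
\begin{gathered}
m_{i,(0,1)}=m_i+m_{i,(1,0)},\qquad [m_i,m_j]=[m_{i,(1,0)},m_j]=0,\\
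[m_i,t_s]=0,\qquad \gamma(t_s)=t_s+\gamma_s .
\end{gathered}
\end{equation}
The last equation, like the invariance conditions below, is needed only for the two
generators $\gamma$ of $\Gamma$.

By the first equation, $z^\gamma\mapsto m_{i,\gamma}$ extends to a linear map on
$\cM=\QQ[z^{\pm1},(1+z)^{-1}]$. The group $\Gamma$ acts on $\cM\otimes\cM$ through
multiplication by $z_1z_2$ and $(1+z_1)(1+z_2)$. These two elements generate the
symmetric polynomials, so $1$ and $z_1$ generate $\cM\otimes\cM$ over $\QQ\Gamma$.
Hence (\ref{e4}) implies that all $m_{i,\gamma}$ commute with each other. They also
commute with $t_1,t_2$. Put $\pi_{i,\gamma}=({\rm ad}\,m_{i,\gamma})^2$.

An {\it array of type} $I\subset\{1,\ldots,q\}$ is a $\Gamma$-invariant element $Z$
commuting with $m_i$ for all $i\notin I$. Its {\it entries} are
\[
Z[c]=\Bigl(\prod_{i\in I}\pi_{i,c_i}\Bigr)Z,\qquad c\in\Gamma^I .
\]
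Linear combinations of arrays of the same type are formed entrywise. The product of
arrays $Z,\widetilde Z$ of disjoint types has the entries
$Z[c]\widetilde Z[\widetilde c\,]$.

There is one more operation. Given $Z$ of type $I$ and $i\in I$, let $\rho_\gamma$ be
one of
\[
Z,\qquad \pi_{i,\gamma}Z,\qquad (t_s+\gamma_s)\,\pi_{i,\gamma}Z .
\]
Put $I'=I$ in the first case and $I'=I\setminus\{i\}$ in the other two. Choose
$j\notin I'$ and introduce a new unknown array $Z^*$ of type $I'\cup\{j\}$, with the
equation
\begin{equation}\label{e5}
\pi_{j,0}Z^*=\rho_0 .
\end{equation}
Then $\pi_{j,\gamma}Z^*=\rho_\gamma$ for all $\gamma$. In the first case this adds a dummy
argument to the entries, and in the second it renames an argument. In the third case,
with $j=i$, it multiplies the entries from the left by $t_s+(c_i)_s$. Taking a
difference, we can multiply the entries by any coordinate of $c_i-c_1$.

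Start with unknown arrays $\Phi$ of type $\{1,2\}$ and $\Psi$ of type $\{1,\ldots,q\}$.
Finitely many of these operations produce an array $U$ of type $\{1,\ldots,q\}$ with
\begin{equation}\label{e6}
U[c]=G_\Phi(c)-F(c)\Psi[c],
\end{equation}
where $G_\Phi$ is formed from the entries of $\Phi$. Finally, introduce unknown arrays
$U_1,\ldots,U_q$ of type $\{1,\ldots,q\}$ with
\begin{equation}\label{e7}
U=U_1+\ldots+U_q,\qquad \pi_{i,0}U_i=0 .
\end{equation}
The system $\cS(F)$ consists of (\ref{e4}), the equations (\ref{e5}) which were used,
(\ref{e7}), and the conditions that the unknown arrays are arrays of their types. By
(\ref{e7}) all entries of $U$ vanish. Thus we have proved the following.

\begin{lems}\label{l5}
In every solution of $\cS(F)$, $F(c)=0$ implies $G_\Phi(c)=0$.
\end{lems}

Conversely, we need solutions with prescribed entries of $\Phi$. We construct them on
the triangles
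\[
\Delta_\ell=\{\gamma\in\Gamma:\ \gamma_1,\gamma_2\ge0,\ \gamma_1+\gamma_2\le\ell\}.
\]
Call a function $\eps:\Delta_\ell^2\to D$ {\it admissible} if $G_\eps(c)=0$ for all
$c\in\Delta_\ell^q$ with $F(c)=0$.

\begin{lems}\label{l6}
Let $D$ be a skew field and $\eps:\Delta_\ell^2\to D$ admissible. Adjoining finitely
many ordinary letters, and then making finitely many Ore extensions, one can
effectively construct a skew field $D^\eps$ with the following properties.

{\rm(a)} It is generated by $D$, elements $m_{i,\beta}$ for $\beta\in\Delta_\ell$,
elements $t_1,t_2$, and one element for each unknown array. The $m_{i,\beta}$ depend
linearly on $z^\beta$. They commute with each other, with $t_1,t_2$, and with the arrays
whose type omits $i$. Equations {\rm(\ref{e5})} and {\rm(\ref{e7})} hold, and
$\Phi[c]=\eps(c)$ for $c\in\Delta_\ell^2$.

{\rm(b)} Let $\widetilde\eps:\Delta_{\ell'}^2\to\widetilde D$ be admissible and
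$\gamma\in\Delta_{\ell'-\ell}$. An embedding $D\to\widetilde D$ which sends
$\eps(c_1,c_2)$ to $\widetilde\eps(c_1+\gamma,c_2+\gamma)$ extends to an embedding
$D^\eps\to\widetilde D^{\widetilde\eps}$ which preserves the arrays and sends
$m_{i,\beta}$ to $m_{i,\beta+\gamma}$ and $t_s$ to $t_s+\gamma_s$.
\end{lems}
\proof The $z^\beta$, $\beta\in\Delta_\ell$, span the space $\cM_\ell\subset k[z]$ of
polynomials of degree $\le\ell$. Their symmetric squares form a basis of
$S^2\cM_\ell$. Indeed, they are distinct monomials in $z_1z_2$ and $(1+z_1)(1+z_2)$,
and there are $\binom{\ell+2}{2}$ of them.

For $1\le i\le q$ let $\cU_i=k\oplus\cM_\ell\oplus S^2\cM_\ell$ be a copy of the
symmetric algebra truncated above degree two, and let $\cJ_i$ be its part of degree
two. Denote by $m_{i,\beta}$ the copy of $z^\beta$ and by $\pi_{i,\beta}$ its square. Put
$\cU_I=\bigotimes_{i\in I}\cU_i$ and $\cJ_I=\bigotimes_{i\in I}\cJ_i$.

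We build a ring $B=D\langle Y\rangle$ with ordinary letters, on which the $q$ copies of
$\cM_\ell$ act by commuting derivations vanishing on $D$. Each array of type $I$ will
generate a $\cU_I$-module, on which the other copies act by zero. This property is
preserved by linear combinations and by products of disjoint types. We start with
$Y=\{t_1,t_2\}$ and zero derivations.

The step is as follows. Suppose we are given finite-dimensional $\cU_I$-modules
$\cN_0\subset\cN$ and a linear map $\varphi:\cN_0\to B$ commuting with the action.
Adjoin a basis of a complement of $\cN_0$ as new letters. This extends $\varphi$ to
$\cN$. Define the derivations on the new letters so that the extended $\varphi$ commutes
with the action. They still commute with each other, as one checks on the letters. We
apply this step to the unknowns in turn.

For $\Phi$ and $\Psi$ take $\cN=\cU_I$ and $\cN_0=\cJ_I$. The array is $\varphi(1)$, and
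its entries are the values of $\varphi$ on a basis of $\cN_0$. We prescribe
$\Phi[c]=\eps(c)$. We put $\Psi[c]=G_\eps(c)/F(c)$ if $F(c)\ne0$, and $\Psi[c]=0$
otherwise.

For $Z^*$ in (\ref{e5}) take $\cN=\cU_j\otimes\cU_{I'}$, $\cN_0=\cJ_j\otimes\cU_{I'}$ and
$\varphi(\pi_{j,\beta}\otimes\omega)=\omega\rho_\beta$. Put $Z^*=\varphi(1)$. This
$\varphi$ commutes with the action because $\rho_\beta$ generates a $\cU_{I'}$-module.

Now (\ref{e6}) holds for $c\in\Delta_\ell^q$. By admissibility $\cJ_IU=0$, where
$I=\{1,\ldots,q\}$. Take $\cN=\bigoplus_i\cU_I/\cJ_i\cU_I$, and let $\cN_0$ be generated
by $(1,\ldots,1)$. The annihilator of this element is $\cJ_I$, so we can put
$\varphi(1,\ldots,1)=U$. Let $U_i$ be the image of the generator of the $i$-th summand.
Then (\ref{e7}) holds.

Pass from $B$ to the free extension of $D$, and extend the derivations by (F1). Adjoin
commuting Ore variables for a basis of each copy of $\cM_\ell$. The result is $D^\eps$,
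and (a) holds.

For (b), multiplication by $z^\gamma$ embeds $\cM_\ell$ into $\cM_{\ell'}$. At each step it
induces embeddings $\cN\to\widetilde\cN$ and
$\cN/\cN_0\to\widetilde\cN/\widetilde\cN_0$, as one sees on multihomogeneous
components. By induction on the steps, the first embedding is compatible with the given
maps on $\cN_0$ and $\widetilde\cN_0$; for $\Psi$ we use that $F$ is translation
invariant. We obtain a homomorphism $B\to\widetilde B$ which intertwines the
derivations. By a triangular change of letters, the image of $Y$ is part of a free
generating set of $\widetilde B$ over $\widetilde D$. By (F2) the homomorphism extends to
the free extensions, and then to the Ore extensions. The lemma is proved.

\section{Construction of the skew field}\label{s4}

Order binary words of the same length, and infinite binary sequences,
lexicographically.

\begin{lems}\label{l7}
There is a recursive set $\cT$ of binary words, closed under prefixes, whose infinite
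paths are well ordered and whose greatest path is not recursive.
\end{lems}
\proof Let $h$ be an injective recursive enumeration of a nonrecursive set. Let
$\Theta$ be the set of $j$ such that $h(j)<h(i)$ for all $i>j$. It is infinite. It is not
recursive, since for $j\in\Theta$ all values of $h$ below $h(j)$ occur before $j$.

Let $\Theta_n$ be the set of $j<n$ such that $h(j)<h(i)$ for $j<i<n$. Let $\cT$ consist,
for each $n$, of the characteristic words of length $n$ of the initial segments of
$\Theta_n$. Since $h$ increases on $\Theta_n$, both $\Theta_{n+1}\cap[0,n)$ and
$\Theta\cap[0,n)$ are initial segments of $\Theta_n$. So $\cT$ is closed under prefixes,
and its paths are the characteristic sequences of the initial segments of $\Theta$,
including $\Theta$ itself. They have order type $\omega+1$. The lemma is proved.

\medskip
We construct by recursion on $\ell$ skew fields $L_\ell$, starting with $L_{-1}=k$. They
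come with embeddings
\[
\sigma:L_{\ell-1}\to L_\ell,\qquad \gamma:L_j\to L_\ell\quad(j\le\ell,\ \gamma\in\Delta_{\ell-j}).
\]
The embeddings $\gamma$ compose additively and commute with $\sigma$. We regard $\gamma=0$
as an inclusion. There will also be elements $d_v\in L_\ell$ for $v\in\cT$, $|v|\le\ell$,
preserved by all $\gamma$. Along the way we effectively choose elements
$g_j\in L_{j-1}$, $j\ge1$, so that every element of every $L_\ell$ is eventually chosen.

Suppose that $L_{\ell-1}$ is constructed. Define $\eps_\ell:\Delta_\ell^2\to L_{\ell-1}$ by
\begin{equation}\label{e8}
\eps_\ell(\gamma,\gamma+(j,0))=\gamma(g_j),\qquad 1\le j\le\ell,\quad\gamma\in\Delta_{\ell-j},
\end{equation}
and by zero on all other pairs. Assume for the moment that $\eps_\ell$ is admissible.
Let $\sigma:L_{\ell-1}\to D_0$ be an isomorphism onto a new copy. We make five steps.
\begin{itemize}
\item[(i)] Put $D_1=D_0^{\sigma\eps_\ell}$, see Lemma~\ref{l6}.
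\item[(ii)] Put $D_2=(D_1)_u$.
\item[(iii)] Put $D_3=D_1\{\sigma(d_v):v\in\cT,\ |v|<\ell\}$, and denote the new letters by
$b_v$. Put
\[
a_\emptyset=u,\qquad a_{v0}=b_v,\qquad a_{v1}=-b_v .
\]
\item[(iv)] Let $D_4$ be the free extension of $D_3$ by ordinary letters $y_w$, one for each
of the words $w=v0,v1$ from (iii) which is not in $\cT$.
\item[(v)] By (F1) there is a derivation of $D_4$ which vanishes on $D_1$ and satisfies
\[
u_j'=u_{j+1},\qquad b_v'=u+\sigma(d_v)-b_v^2,\qquad y_w'=a_wy_w .
\]
Put $L_\ell=D_4(e;{}')$, and $d_v=a_v-e$ for $v\in\cT$, $|v|\le\ell$.
\end{itemize}
The embedding $\gamma:L_{j-1}\to L_{\ell-1}$ extends through these steps to
$\gamma:L_j\to L_\ell$, by Lemma~\ref{l6}(b), Lemma~\ref{l1}(a) and (F2). It preserves
all $u_i$, $b_v$, $y_w$ and $e$. The required identities between the embeddings hold on
generators, and hence everywhere. By Lemma~\ref{l1}(b) the construction is effective.

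\begin{lems}\label{l8}
One can choose $q$ and $F$ so that all $\eps_\ell$ are admissible and every
$(c_1,\ldots,c_8)\in\Delta_\ell^8$ with $G_{\eps_\ell}(c)=0$ extends to a zero of $F$ in
$\Gamma^q$.
\end{lems}
\proof Call $(c_2-c_1,\ldots,c_8-c_1)$ the {\it shape} of $c$. Among the stages which are
reached, the vanishing of $G_{\eps_\ell}(c)$ depends only on the shape. Indeed, let $c^0$
be the translate of $(c_1,\ldots,c_8)$ in which the minimum of each of the two coordinates
is zero. Let $j$ be least with $c^0\in\Delta_j^8$. Then $c$ is the translate of $c^0$ by
some $\gamma\in\Delta_{\ell-j}$, and $G_{\eps_\ell}(c)=\gamma(G_{\eps_j}(c^0))$.

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, recursively enumerable
sets are Diophantine. So there are $q$ and functions $F_\nu$ of our form, polynomial also
in $\nu$, such that the shapes of the zeros of $F_\nu$ form the $\nu$-th recursively
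enumerable subset of $\Gamma^7$.

Consider the following procedure, depending on $\nu$. Run the construction with
$F=F_\nu$. At stage $\ell$, output the shapes of all $c\in\Delta_\ell^8$ with
$G_{\eps_\ell}(c)=0$, and stop if $\eps_\ell$ is not admissible. By Kleene's recursion
theorem there is $\nu$ for which the output is exactly the $\nu$-th recursively
enumerable set. For this $\nu$ every zero of $F_\nu$ has a shape which is output. By the
first paragraph every $\eps_\ell$ which is reached is admissible, so the procedure never
stops. Conversely, every shape which is output is the shape of a zero of $F_\nu$. The
lemma is proved.

\medskip
Fix such an $F$. On $L=\bigcup L_\ell$ we have commuting endomorphisms $\sigma$ and
$\gamma$, for $\gamma_1,\gamma_2\ge0$. Making them invertible by direct limits, we get skew
fields
\[
K_0=\bigcup_\gamma\gamma^{-1}(L),\qquad K=\bigcup_{n\ge0}\sigma^{-n}(K_0).
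\]
The group $\ZZ^3=\Gamma\times\langle\sigma\rangle$ acts on $K$. The functions (\ref{e8})
extend to a $\Gamma$-equivariant surjection $\eps:\Gamma^2\to K_0$. By Lemma~\ref{l6},
$K_0$ contains a solution of $\cS(F)$ with
\begin{equation}\label{e9}
\Phi[c]=\sigma(\eps(c)),\qquad c\in\Gamma^2 .
\end{equation}

\begin{lems}\label{l9}
$K$ is finitely presented in the category of $\QQ$-algebras with an action of $\ZZ^3$.
\end{lems}
\proof Let $\widetilde K$ be generated in this category by the unknowns of $\cS(F)$. The
relations are $\cS(F)$ and
\begin{equation}\label{e10}
\sigma(g)=\Phi[c^g],
\end{equation}
where $g$ is $0$, $1$ or an unknown, and $c^g$ is a fixed pair such that $\eps(c^g)$ is the
value of $g$ in $K_0$. By (\ref{e9}) there is an equivariant homomorphism
$\varphi:\widetilde K\to K$.

By Lemmas~\ref{l8} and~\ref{l5}, $G_\eps(c)=0$ implies $G_\Phi(c)=0$ in $\widetilde K$. Use
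this together with (\ref{e10}) for $g=0,1$. It follows that $\psi(\eps(c))=\Phi[c]$ is a
well-defined ring homomorphism $\psi:K_0\to\widetilde K$. Its image is $\Gamma$-stable, and
$\varphi\psi=\sigma$.

Let $B\subset\widetilde K$ be the subalgebra generated by the $\Gamma$-translates of the
unknowns. By (\ref{e10}) we have $\sigma(B)\subset\psi(K_0)\subset B$. Hence $\widetilde K$
is the increasing union of the skew fields $\sigma^{-n}\psi(K_0)$, and $\varphi$ is
bijective. The lemma is proved.

\section{Modules over the polynomial ring}\label{s5}

Let $R_0=K_0[x]$ with a central variable $x$, and put $\partial=x+e$. The element
$\partial^2-u$ commutes with $\sigma(K_0)$. So we can extend $\sigma$ and $\Gamma$ to $R_0$ by
\[
\sigma(x)=\partial^2-u,\qquad\gamma(x)=x .
\]
For an $R_0$-module $M$ let $\sigma^*M$ be its extension of scalars along $\sigma$. This
functor is exact, since a torsion-free module over a principal ideal domain is flat. It
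doubles dimensions over $K_0$. Put
\[
P_w=R_0/R_0(\partial-a_w),\qquad P_*=R_0/R_0\partial,\qquad M_n=(\sigma^*)^nP_\emptyset .
\]
For $v\in\cT$ we have $\partial-a_v=x-d_v$ and
\begin{equation}\label{e11}
\sigma(x-d_v)=(\partial+b_v)(\partial-b_v).
\end{equation}
So $\sigma^*P_v$ has the submodule $P_{v1}$ with the quotient $P_{v0}$. If $w=v0$ or $v1$ is
not in $\cT$, then the letter $y_w$ gives $P_w\simeq P_*$.

\begin{lems}\label{l10}
{\rm(a)} The modules $P_v$, $v\in\cT$, and $P_*$ are pairwise nonisomorphic.

{\rm(b)} If $S$ is simple and not isomorphic to any $P_v$, $v\in\cT$, then $\sigma^*S$ is
simple.

{\rm(c)} $M_n$ is ordered by the $P_v$ with $v\in\cT$, $|v|=n$, listed in increasing order.
\end{lems}
\proof Finitely many finite-dimensional modules, submodules and homomorphisms are
defined over some $\gamma^{-1}(L_\ell)$. The group $\Gamma$ commutes with $\sigma$ and fixes
$x$, $e$ and all $a_w$. So it suffices to prove the assertions over $L_\ell$, for words of
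length $\le\ell$; in (b), $S$ is a simple $L_{\ell-1}[x]$-module different from the $P_v$
with $|v|<\ell$. We use induction on $\ell$.

Regard an $L_{\ell-1}[x]$-module as a differential module over $D_0$, with zero derivation
and the operator $x$. To apply $\sigma^*$ means to extend it to $D_1$, to apply $J$, and to
extend the result to $D_3$, $D_4$ and $L_\ell$. Here $L_\ell[\partial]=L_\ell[x]$ and
$e'=0$. We follow these five steps.

\smallskip
(i) Each ordinary letter gives a Riccati extension as in Corollary~\ref{c1}, with $c=0$. On
an exceptional module $x$ acts by a scalar from $k$. Since $d_v\notin k$, no $P_v$ is
exceptional. By Corollary~\ref{c1} and Lemma~\ref{l2}, simple modules remain simple over
$D_1$, no $P_v$ becomes isomorphic to another simple module, and the $M_n$, $n<\ell$, remain
ordered.

\smallskip
(ii) By Lemma~\ref{l3}, $J$ preserves lattices of submodules and nonisomorphism. Note also
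that $P(u)$ is not isomorphic to a twist of $P(0)$ over $D_2$. Indeed, the equation
$g'=(u-\lambda)g$ has no nonzero solution, by the argument with the largest $u_j$.

\smallskip
(iii) Adjoin the letters $b_v$ one at a time. We show by induction that each step is fully
faithful and that the following property persists:
\begin{itemize}
\item[($*$)] if no $D_1[x]$-factor of $H$ is a $P_w$ whose letter $b_w$ has been adjoined,
then all submodules of $J(H)$ have the form $J(H_0)$.
\end{itemize}
The next letter $b_v$ gives a Riccati extension for $(N,C)$, where $N=J(P_v)$ and $C$ is
the centralizer of $\sigma(d_v)$ in $D_1$. We have $N\otimes_CV=J(P_v\otimes_CV)$. Since $C$
is the whole endomorphism ring of the simple $D_1[x]$-module $P_v$, the submodules of
$P_v\otimes_CV$ have the form $P_v\otimes_CV_0$. So ($*$) gives the hypothesis of
Lemma~\ref{l4}(b), and the step is fully faithful.

The factors of $N\otimes_CV$ are modules $J(H)$ in which $H$ is, over $D_1[x]$, a sum of
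copies of $P_v$. By Lemma~\ref{l3} and full faithfulness, none of them occurs in
$J(\widetilde H)$ if $\widetilde H$ is as in ($*$) and has no factor $P_v$. Hence
Lemma~\ref{l4}(a) shows that ($*$) persists. In particular $J(S)$ remains simple for $S$ as
in (b).

By Lemma~\ref{l4}(b), the modules $P(b_v)$ and $P(-b_v)$ are not twists of each other and
are not extended from the previous skew field. So over $D_3$ the modules $P(0)$ and all
$P(a_w)$ are pairwise nonisomorphic, even up to twist.

Consider the effect of adjoining $b_v$ on the ordered module $J(M_n)$. Before this step its
factors are one-dimensional or of the form $J(S')$ with $S'$ simple. So all factors of
$W_1/W_0$ in Lemma~\ref{l4}(a) are isomorphic to $N$. If $N$ is not in the list, the module
remains ordered by the same list. If $N$ is in the list, then $W_1/W_0$ is $0$ or $N$. In
the latter case $W_0$ has exactly the listed factors which follow $N$. As (\ref{e1}) does
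not split, $W/(W_0)_E$ is $0$, $P(-b_v)$ or $N_E$. So the module becomes ordered by the list
with $N$ replaced by $P(a_{v0}),P(a_{v1})$. At the end we delete from the list the words
which are not in $\cT$.

\smallskip
(iv) For the letter $y_w$, the exceptional modules of Corollary~\ref{c1} are the twists of
$P(0)$ and $P(a_w)$, where $w\notin\cT$. No $P(a_v)$, $v\in\cT$, is among them. By the
corollary this stays true from one letter to the next. So simplicity, the nonisomorphisms in
(a), and the orderings are preserved.

\smallskip
(v) They are preserved in the last step by Lemma~\ref{l2}. The lemma is proved.

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}\label{s6}

Let $R=\bigcup_{n\ge0}R_n$, $R_n=\sigma^{-n}(R_0)$, be the direct limit of $R_0$ along
$\sigma$. Call the modules
\[
(\sigma^*)^jP_*=R_0/R_0\,\sigma^j(\partial),\qquad j\ge0,
\]
{\it negligible}. By Lemma~\ref{l10} they are simple, and none is isomorphic to a $P_v$,
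$v\in\cT$. Let $\Sigma_0$ be the set of nonzero $s\in R_0$ such that all factors of
$R_0/R_0s$ are negligible. It is multiplicative and stable under $\sigma$ and $\Gamma$. It
satisfies the left Ore condition, because the annihilator of any element of $R_0/R_0s$ is
generated by an element of $\Sigma_0$. Put
\[
\Sigma=\bigcup_n\sigma^{-n}(\Sigma_0),\qquad A=\Sigma^{-1}R,\qquad T=A\rtimes\ZZ^3,
\qquad f=x-d_\emptyset .
\]
The ring $A$ is flat as a right $R_0$-module. For a finite-dimensional $R_0$-module $M$ we
have $A\otimes M=0$ if and only if all factors of $(\sigma^*)^nM$ are negligible for some $n$.

\begin{lems}\label{l11}
$T$ is a finitely presented domain with solvable word problem.
\end{lems}
\proof Add to the presentation of Lemma~\ref{l9} a generator $x$ and the relations
\[
\gamma(x)=x,\qquad [\sigma(x),g]=0,\qquad \sigma(x)=(x+e)^2-u,
\]
where $g$ runs over the unknowns of $\cS(F)$. They hold in $R$, since $e$ and $u$ commute
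with $D_1$. By (\ref{e9}) they imply that $x$ commutes with $K_0$. So the presented algebra
is the increasing union of the $\sigma^{-n}$-translates of the image of $K_0[x]$. Hence it
is $R$.

Now add an inverse of $\partial$. This inverts all $\sigma^j(\partial)$, $j\in\ZZ$. A nonunit
$s\in\Sigma_0$ is a product of elements $p$ with
$R_0/R_0p\simeq R_0/R_0\sigma^j(\partial)$ for some $j$. Such a $p$ is stably associated to
$\sigma^j(\partial)$, see \cite{Co2}, Section~0.5, so it becomes invertible too. Thus we get
a finite presentation of $A$ as an algebra with an action of $\ZZ^3$. Adding three commuting
invertible generators which induce the action, we get a finite presentation of $T$.

The ring $A$ lies in the direct limit of the computable skew fields $L_\ell(x)$ along the
computable embeddings $\sigma$ and $\gamma$. So its iterated skew Laurent extension $T$ is a
domain with solvable word problem. The lemma is proved.

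\medskip
Identify $R_n/R_nf$ with $M_n$ by means of $\sigma^n$. By (\ref{e11}) its factors are the
$P_v$ with $v\in\cT$, $|v|=n$, and negligible modules. For a submodule $W\subset M_n$ let
$AW$ be the submodule which it generates in $A/Af$. Let $\Pi(W)$ be the set of infinite paths
of $\cT$ through those $v$ for which $P_v$ is a factor of $W$. By Lemma~\ref{l10}(c) it is a
final segment of the set of all paths. Neither $AW$ nor $\Pi(W)$ changes when $W$ is replaced
by $\sigma^*W\subset M_{n+1}$.

For $W\subset W'\subset M_n$ we have
\begin{equation}\label{e12}
AW=AW'\quad\Longleftrightarrow\quad\Pi(W)=\Pi(W').
\end{equation}
Indeed, the nonnegligible factors of $(\sigma^*)^j(W'/W)$ correspond to the descendants in
$\cT$, at distance $j$, of the words occurring in $W'/W$. By K\"onig's lemma there are none
for large $j$ exactly when no infinite path passes through these words.

\begin{lems}\label{l12}
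$A$ and $T$ are left Noetherian.
\end{lems}
\proof An ascending chain of finitely generated submodules of $A/Af$ can be written as
$AW_1\subset AW_2\subset\ldots$, where $W_i\subset M_{n_i}$, the $n_i$ increase, and
$W_{i+1}$ contains the extension of $W_i$. An ascending chain of final segments of a well
ordered set stabilizes. So $A/Af$ is Noetherian by Lemma~\ref{l7} and (\ref{e12}).

Let $S$ be a simple $R_0$-module. If $S\simeq P_v$ with $v\in\cT$, $|v|=n$, then $A\otimes S$
is a subquotient of $A\otimes M_n=A/A\sigma^n(f)$. The latter module is Noetherian because
$\sigma$ is an automorphism of $A$. For any other $S$, all $(\sigma^*)^nS$ are simple by
Lemma~\ref{l10}(b); the lemma applies repeatedly since the dimensions exceed one. Then
$R\otimes S$ is simple, and $A\otimes S$ is simple or zero.

Hence $A/Ag$ is Noetherian for every nonzero $g\in R_0$. Applying powers of $\sigma$, we get
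the same for every nonzero $g\in R$. Every nonzero left ideal of $A$ contains such a $g$, so
$A$ is left Noetherian. By the Hilbert basis theorem for skew Laurent extensions, so is $T$.
The lemma is proved.

\medskip
We can now prove Theorem~\ref{t1}. For $v\in\cT$ define $f_v\in R_{|v|}$ by
\[
f_\emptyset=1,\qquad f_{v0}=f_v,\qquad f_{v1}=\sigma^{-|v|-1}(\partial-b_v)\,f_v .
\]
Using (\ref{e9}), one effectively writes $f_v$ as a polynomial in the generators of $T$.

Iterating (\ref{e11}) gives a composition series of $M_n$ in which the $P_v$, $|v|=n$, occur
in increasing order from the top. By induction on $n$, the class of $f_v$ lies in the term
whose top factor is $P_v$, and maps to the standard generator of this factor. So the
submodule $W$ generated by $f_v$ has the factor $P_v$ and no earlier listed factor. By
Lemma~\ref{l10}(c), $\Pi(W)$ consists of the paths whose prefix of length $n$ is $\ge v$.
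Since $Tf\cap A=Af$, we get from (\ref{e12}) that
\[
f_v\notin Tf\quad\Longleftrightarrow\quad\mbox{some infinite path has a prefix $\ge v$ of length $|v|$.}
\]
Thus the greatest $v\in\cT$ of length $n$ with $f_v\notin Tf$ is a prefix of the greatest
path. If membership in $Tf$ were decidable, this path would be recursive, contrary to
Lemma~\ref{l7}. Together with Lemmas~\ref{l11} and~\ref{l12} this proves Theorem~\ref{t1}.

\medskip
For Theorem~\ref{t2} take the algebra
\[
\begin{pmatrix}T&T/Tf\\0&\QQ\end{pmatrix}.
\]
It is left Noetherian, since $T$ is left Noetherian and $T/Tf$ is a cyclic left $T$-module.
It is generated by an idempotent $p$, an element $\mu$, and the generators $g$ of $T$. The
defining relations are $p^2=p$, $g=pgp$, $\mu=p\mu(1-p)$, $f\mu=0$, and the relations of $T$
with $p$ as the unit. Finally, $f_v\mu=0$ if and only if $f_v\in Tf$. Theorem~\ref{t2} is
proved.

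\section*{Appendix: Specializations of free extensions}

Here we prove Lemma~\ref{l1}. Let $\cA$ be the Weyl algebra over $k$ in countably many pairs
of variables, and $\widehat D$ the skew field of fractions of $D\otimes_k\cA$. The
centralizer of $\cA$ in $\widehat D$ is $D$. Identifying the $u_j$ with some of the
commuting variables, we get $D_u\subset\widehat D$.

Suppose that each $C_y$ is the centralizer in $D$ of a set $S_y\subset D$. Let
$B_y\subset\widehat D$ be the algebra generated by $S_y$ and $\cA$. Its centralizer is $C_y$.
Let $\widehat E$ be the free extension of $\widehat D$ by these letters. By (F2) it contains
the free extensions of $D$ and $D_u$. A {\it point} is a substitution
$y\mapsto\beta_y\in B_y$.

\begin{lems}\label{l13}
Let a rational expression $g$ and finitely many other expressions be defined at a point
$\beta$, and let $g\ne g(\beta)$ in $\widehat E$. Then there is a point at which all of them
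are defined and the value of $g$ is not in $k$.
\end{lems}
\proof Put $y=\beta_y+h_y$, and let $H=\bigoplus_y\widehat D\otimes_{C_y}\widehat D$ be the
bimodule spanned by the $h_y$. As usual for an expression regular at $h=0$, we can write
$g-g(\beta)=\xi(1-\Lambda)^{-1}\eta$. Here $\xi$ is a row and $\eta$ a column over
$\widehat D$, and $\Lambda$ is a matrix over $H$.

Let $V$ be the space of rows $\zeta$ over $\widehat D$ with $\zeta\Lambda^l\eta=0$ for all
$l\ge0$. Expanding $\zeta\Lambda$ in a right basis of $H$, we see that $V\Lambda\subset HV$.
So $\widehat EV$ is stable under $\Lambda$, hence under $(1-\Lambda)^{-1}$, and it is
annihilated by $\eta$. Therefore $\xi\notin V$. Thus $g_l=\xi\Lambda^l\eta\in H^{\otimes l}$
is nonzero for some $l\ge1$.

Each point defines a bimodule map $H\to\widehat D$, and these maps have no common kernel.
Otherwise there is a shortest identity $\sum p_ibq_i=0$, valid for all $b\in B_y$, with
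$p_1=1$ and the $q_i$ left independent over $C_y$. For $b_0\in B_y$ we get the shorter
identity $\sum[p_i,b_0]bq_i=0$. So all $p_i\in C_y$, and $b=1$ gives a contradiction. Since
$\widehat D$ is a skew field, it follows that there are points
$\beta^1,\ldots,\beta^l$ with $(\beta^1\otimes\cdots\otimes\beta^l)g_l\ne0$.

Take two pairs of Weyl variables which do not occur in the data. Let $t$ be a variable of the
first pair. In the Weyl algebra of the second pair choose $w_1,\ldots,w_l$ whose words of
length $l$ are linearly independent. This is possible by the density theorem applied to its
module of polynomials. Consider the point $\beta+t\sum_jw_j\beta^j$. All our expressions are
defined there, and their values expand as power series in $t$. The coefficient of $t^l$ in
the value of $g$ is
\[
\sum w_{j_1}\cdots w_{j_l}\,(\beta^{j_1}\otimes\cdots\otimes\beta^{j_l})g_l\ne0 .
\]
The lemma is proved.

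\medskip
By induction on the number of inversions, Lemma~\ref{l13} shows that an expression defined in
$\widehat E$ is defined at some point. The converse holds by (F3).

For Lemma~\ref{l1}(a) take $S_{b_i}=\{d_i\}$. A point for $D$ is also a point for
$\widetilde D$. So an expression defined in $D\{d_1,\ldots,d_p\}$ is defined in
$\widetilde D\{d_1,\ldots,d_p\}$, and the converse holds by (F3). This gives the embedding.

For Lemma~\ref{l1}(b) we prove by induction that each skew field $D$ in question embeds
computably into a computable skew field with center $k$.

Consider an extension of the first or third kind. By (F2) and part (a) we may assume that $D$
has center $k$. Then ordinary letters correspond to $S_y=D$. In both cases the $C_y$ and $B_y$
are recursively enumerable. An element of $\widehat E$ is nonzero exactly when it has a
nonzero value at some point, and this condition is recursively enumerable. By Cramer's rule
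\cite{Co}, Section~4.2, it is zero exactly when a certain matrix over
$\widehat D\langle Y\rangle$, computed from its expression, is not full. This condition is
recursively enumerable too. So $\widehat E$ is computable. By (F3) all values of a central
element of $\widehat E$ lie in the center $k$ of $\widehat D$. By Lemma~\ref{l13} the element
itself lies in $k$.

Consider an Ore extension $D(m;\delta)$. Let $D^*$ be the free extension of $D$ by ordinary
letters $y_{ij}$, $i,j\ge0$. It is computable by the previous case. Extend $\delta$ by
$\delta y_{ij}=y_{i,j+1}$. Then $D^*(m;\delta)$ is computable and contains $D(m;\delta)$. Let
$g$ be a central element, and expand it as a Laurent series $\sum g_nm^n$ in $m^{-1}$. There is
an index $i$ such that no $g_n$ involves the letters $y_{ij}$. We have
\[
\sum_n y_{i0}\,g_nm^n=g\,y_{i0}=\sum_{n,j}\binom nj g_n\,y_{ij}\,m^{n-j}.
\]
The terms with $y_{i1}$ give $g_n=0$ for $n\ne0$. The terms with $y_{i0}$ then give
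$g_0\in k$. So the center is $k$. All these procedures are uniform in the data.
Lemma~\ref{l1} is proved.

\end{document}
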